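\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\calI}{\mathcal{I}}

\title{A parity-check proof of the numerical stability of circulant and rotation matrix embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

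\begin{document}
\maketitle

\begin{abstract}
Coded matrix computation tolerates slow workers, but its decoder must solve a linear system that can be badly conditioned. For $n$ workers and $s$ stragglers, Ramamoorthy and Tang constructed real-valued schemes whose recovery matrices have condition number $O(n^{s+5.5})$. Their central theorem states that an $m\times m$ Vandermonde matrix whose parameters are distinct $q$-th roots of unity, with $q>m$ odd, has condition number $O(q^{q-m+5.5})$. We prove this in a few lines from Parseval's identity, one parity check per missing root, and the Cauchy--Schwarz inequality. The argument gives the stronger bound $q^{q-m-1/2}$ for every $q>m$, and this exponent is best possible. We also derive from it the thresholds and condition number bounds of all four of their schemes.
\end{abstract}

\section{Introduction}
A large matrix product is often divided among many worker nodes, and the slowest of them, the stragglers, then determine the running time. Polynomial codes \cite{YMA} address this by having each worker compute one value of a polynomial. The master node interpolates once enough values have arrived. With real evaluation points, however, the condition number of the interpolation grows exponentially in the degree \cite{Pan}.

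Ramamoorthy and Tang \cite{RT} evaluate at powers of a rotation matrix or of a circulant permutation matrix instead. The workers still use real arithmetic, while decoding is governed by Vandermonde matrices whose parameters are roots of unity. The stability of their schemes therefore rests on one estimate for such matrices \cite[Theorem 1]{RT}.

In this work we give a simpler proof of that estimate. If the values of a polynomial were known at \emph{all} the $q$-th roots of unity, interpolation would be perfectly conditioned. So it is enough to bound the missing values in terms of the known ones, and a single parity check does this for each missing value.

Section \ref{sec:prob} fixes the setting, and Section \ref{sec:back} discusses earlier work. The main proof is at the start of Section \ref{sec:main}. The rest of that section and Section \ref{sec:gen} apply it to the coding schemes. Section \ref{sec:comp} shows that the bound is tight, with the proof in the Appendix, and Section \ref{sec:concl} concludes.

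\section{Problem Formulation}
\label{sec:prob}
A master node holds a real matrix $\bfA$ and either a real vector $\bfx$ or a real matrix $\bfB$. It wants $\bfA^T\bfx$ or $\bfA^T\bfB$. Each of $n$ workers receives linear combinations of blocks of the inputs and returns their products. A scheme has \emph{threshold} $\tau$ if the answers of any $\tau$ workers determine the result, so that $s=n-\tau$ stragglers are tolerated. The matrix of the linear system that the master solves is called the \emph{recovery matrix}.

\begin{definition}{\it Condition number.}
With $\|\cdot\|$ denoting the Euclidean norm and its induced matrix norm, $\kappa(\bfM)=\|\bfM\|\,\|\bfM^{-1}\|$. This is the ratio of the largest singular value of $\bfM$ to the smallest.
\end{definition}

The goal is to bound $\kappa$ over all recovery matrices of a scheme. Each scheme has an integer parameter $q\ge n$, and we assume $\tau\le n$ and $\tau<q$. (When $\tau=q$, the recovery matrices below are multiples of unitary matrices.)

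\section{Background, Related Work and Summary of Contributions}
\label{sec:back}
Let $\bfV$ be an $m\times m$ Vandermonde matrix whose parameters are distinct $q$-th roots of unity, and let $d=q-m$. The proof in \cite{RT} starts from Pan's factorization of $\bfV^{-1}$ through the inverse of a Cauchy matrix \cite{Pan}. It introduces a second, rotated grid of $m$ points and estimates products of distances between the two grids. It needs $q$ to be odd to keep the grids apart.

Makkonen and Hollanti \cite[Theorem 3]{MH} lowered the bound to $O(q^{d+2})$ for fixed $d$, also by estimating $\|\bfV^{-1}\|$. This is the closest earlier result that we know of. Shah and Urschel \cite{SU} found the exact exponential rate of the worst case when $d$ is proportional to $q$, using Lagrange polynomials and logarithmic potentials. For fixed $d$, the error term in their Corollary 1.2 is an unspecified power of $q$.

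The ingredients of our proof are not new. The parity check is the usual duality of Reed--Solomon codes, and recovering erasures with a polynomial that vanishes at the erased positions is classical \cite{Forney}; see \cite{Selva} for its use with Fourier samples. Splitting a discrete orthogonality relation into known and missing points appears in the analysis of Chebyshev grids by Fahim and Cadambe \cite{FC}. Barnett \cite{Barnett} relates the conditioning of a Fourier submatrix to that of the complementary block, and our bound on the parity check is a Gautschi-type estimate \cite{Gautschi} for that small block. We use none of these results as a black box.

\begin{table}[h]
\centering
\caption{Upper bounds on $\kappa(\bfV)$ when $d=q-m\ge1$ roots are missing.}
\begin{tabular}{|l|l|l|}
\hline
Source & Bound & Stated range\\ \hline
Ramamoorthy and Tang \cite{RT} & $O(q^{d+5.5})$ & $q$ odd\\ \hline
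Makkonen and Hollanti \cite{MH} & $O(q^{d+2})$ & $d$ fixed\\ \hline
Theorem \ref{thm:main} & $q^{d-1/2}$ & all $q$ and $d$\\ \hline
\end{tabular}
\end{table}

\subsection{Summary of contributions}
\begin{itemize}
\item We give a short, self-contained proof of \cite[Theorem 1]{RT}. It uses no formula for $\bfV^{-1}$ and no auxiliary grid. The only geometry it needs is the smallest and largest distance between two roots of unity.
\item The same proof gives the exponent $d-1/2$, which we show to be optimal and have not found in earlier work.
\item We deduce the guarantees of \cite[Theorems 2--5]{RT} with this exponent. The schemes themselves, and the idea of analyzing them by diagonalization, are due to \cite{RT}.
\end{itemize}

\section{Numerically Stable Distributed Matrix Computation Schemes}
\label{sec:main}
Write $[m]=\{0,\dots,m-1\}$, $\omega=e^{2\pi\mathrm{i}/q}$ and $\Omega=\{\omega^j:j\in[q]\}$. Summing a geometric series gives
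\begin{equation}
\sum_{z\in\Omega}z^k=0\qquad\text{for }0<|k|<q. \label{eq:orth}
\end{equation}

\begin{definition}{\it Vandermonde matrix.}
For a set $S$ of $m$ complex numbers, the Vandermonde matrix with parameters $S$ is $\bfV=(z^j)_{j\in[m],\,z\in S}$. For a row vector $\bfa=(a_0,\dots,a_{m-1})$, the entries of $\bfa\bfV$ are the values on $S$ of $f(z)=\sum_{j\in[m]}a_jz^j$.
\end{definition}

\begin{example}{\it One missing root.}
If $\deg f<q-1$, then $\sum_{z\in\Omega}zf(z)=0$ by (\ref{eq:orth}). Any one value of $f$ on $\Omega$ is thus a combination of the others with weights of modulus one. When several roots are missing, we first multiply $f$ by a polynomial that vanishes at all but one of them.
\end{example}

\begin{theorem}
\label{thm:main}
Let $\bfV$ be a Vandermonde matrix with parameters $S\subset\Omega$, where $|S|=m$ and $1\le m<q$, and let $d=q-m$. All singular values of $\bfV$ lie in $[q^{1-d},q^{1/2}]$. In particular,
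\[
\kappa(\bfV)\le q^{\,q-m-1/2}.
\]
\end{theorem}

\begin{proof}
Let $T=\Omega\setminus S$, so $|T|=d$. Take $\bfa\in\mathbb{C}^m$ and $f(z)=\sum_{j\in[m]}a_jz^j$. Expanding $|f(z)|^2$ and using (\ref{eq:orth}) gives Parseval's identity
\begin{equation}
q\|\bfa\|^2=\sum_{z\in\Omega}|f(z)|^2=\|\bfa\bfV\|^2+\sum_{y\in T}|f(y)|^2. \label{eq:parseval}
\end{equation}
Hence $\|\bfa\bfV\|\le q^{1/2}\|\bfa\|$. For the lower bound, fix $y\in T$ and put
\[
h(z)=\prod_{y'\in T\setminus\{y\}}\frac{z-y'}{y-y'}.
\]
The polynomial $zf(z)h(z)$ has no constant term and has degree at most $1+(m-1)+(d-1)=q-1$. By (\ref{eq:orth}), its values on $\Omega$ sum to zero. Since $h(y)=1$ and $h$ vanishes on the rest of $T$, this says
\begin{equation}
yf(y)=-\sum_{z\in S}z\,h(z)f(z). \label{eq:check}
\end{equation}
On $\Omega$ we have $|h|\le(q/2)^{d-1}$, because $|z-y'|\le2$ and $|y-y'|\ge2\sin(\pi/q)\ge4/q$. So Cauchy--Schwarz gives $|f(y)|^2\le m(q/2)^{2d-2}\|\bfa\bfV\|^2$. Substituting in (\ref{eq:parseval}), and using $d\le4^{d-1}$ and $m+1\le q$, we get
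\begin{equation}
q\|\bfa\|^2\le\bigl(1+dm(q/2)^{2d-2}\bigr)\|\bfa\bfV\|^2\le q^{2d-1}\|\bfa\bfV\|^2. \label{eq:final}
\end{equation}
That is, $\|\bfa\bfV\|\ge q^{1-d}\|\bfa\|$.
\end{proof}

This proves \cite[Theorem 1]{RT}, with implied constant $1$ and without the assumption that $q$ is odd. The schemes use it in the following form.

\begin{definition}{\it Fourier block.}
A Fourier block of size $\tau$ is a matrix $(\lambda^{ie})_{e\in E,\,i\in\calI}$, where $\lambda$ is a primitive $q$-th root of unity, $E$ is a set of $\tau$ consecutive integers, and $\calI\subset[q]$ has $\tau$ elements.
\end{definition}

\begin{corollary}
\label{cor:blocks}
Suppose that multiplying $\bfG$ on the left and right by unitary matrices gives a direct sum of Fourier blocks of size $\tau<q$. Then $\bfG$ is invertible and $\kappa(\bfG)\le q^{q-\tau-1/2}$.
\end{corollary}

\begin{proof}
Dividing column $i$ of a block by $\lambda^{i\min E}$ preserves its singular values and gives a Vandermonde matrix with the distinct parameters $\lambda^i\in\Omega$, $i\in\calI$. By Theorem \ref{thm:main}, the singular values of all the blocks lie in the same interval $[q^{1-q+\tau},q^{1/2}]$.
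\end{proof}

\subsection{Matrix Splitting Scheme}
Let $\bfR$ be the $2\times2$ matrix of rotation by $2\pi/q$, and let $\bfP$ be the $q\times q$ cyclic shift matrix. There is a unitary $\bfQ$ with $\bfQ^*\bfR\bfQ=\mathrm{diag}(\omega,\omega^{-1})$. The discrete Fourier basis diagonalizes $\bfP$, with eigenvalues $\omega^j$, $j\in[q]$. The eigenvalue $1$ belongs to the constant vector.

Suppose that block-columns $\bfA_{\langle\alpha,l\rangle}$ of equal size are given for $\alpha\in[k_A]$ and $l\in[\ell]$. To \emph{encode $\bfA$ with} an $\ell\times\ell$ matrix $\bfM$ means to send worker $i\in[n]$ the block-columns
\[
\hat\bfA_{\langle i,j\rangle}=\sum_{\alpha\in[k_A]}\sum_{l\in[\ell]}\bfM^{i\alpha}(l,j)\,\bfA_{\langle\alpha,l\rangle},\qquad j\in[\ell].
\]
The same definition applies to $\bfB$, with $k_B$ in place of $k_A$. Below, $\calI\subset[n]$ is any set of $\tau$ workers that have finished.

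\subsection{Distributed Matrix-Vector Multiplication}
Worker $i$ returns the vectors $\hat\bfA_{\langle i,j\rangle}^T\bfx$. Fix a coordinate, and collect that coordinate of all the unknown vectors $\bfA_{\langle\alpha,l\rangle}^T\bfx$ in a row vector $\bfm$. The master observes $\bfm\bfG$, where $\bfG$ is the block matrix $(\bfM^{i\alpha})_{\alpha\in[k_A],\,i\in\calI}$. There are two choices of $\bfM$ in \cite{RT}.
\begin{itemize}
\item {\it Rotation matrix embedding.} Split $\bfA$ into $2k_A$ block-columns and encode with $\bfR$. The recovery matrix is $\bfG$.
\item {\it Circulant permutation embedding.} Let $q$ be prime. Split $\bfA$ into $(q-1)k_A$ block-columns, append $\bfA_{\langle\alpha,q-1\rangle}=-\sum_{l\in[q-1]}\bfA_{\langle\alpha,l\rangle}$ for each $\alpha$, and encode with $\bfP$. Every block of $\bfm$ then lies in the $\bfP$-invariant space $H$ of vectors with zero sum. The recovery matrix is the restriction of $\bfG$ to $H^{k_A}$, written in an orthonormal basis.
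\end{itemize}

\begin{theorem}
Both schemes have threshold $k_A$, and their recovery matrices have condition number at most $q^{q-k_A-1/2}$.
\end{theorem}

\begin{proof}
The matrix $\bfR$ on $\mathbb{C}^2$, and $\bfP$ on $H$, each have an orthonormal eigenbasis. The eigenvalues are $\omega^{\pm1}$ in the first case and $\omega,\dots,\omega^{q-1}$ in the second. All are primitive $q$-th roots of unity, in the second case because $q$ is prime. Use this basis in every block and group the coordinates by eigenvector. The recovery matrix becomes the direct sum, over the eigenvalues $\lambda$, of the Fourier blocks $(\lambda^{i\alpha})_{\alpha\in[k_A],\,i\in\calI}$. Apply Corollary \ref{cor:blocks}.
\end{proof}

For $\bfP$, this change of basis is the decoder of \cite{RT}: a blockwise Fourier transform, $q-1$ interpolations, and the inverse transform.

\subsection{Distributed Matrix-Matrix Multiplication}
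Split $\bfA$ and $\bfB$ into $2k_A$ and $2k_B$ block-columns. Encode $\bfA$ with $\bfR$ and $\bfB$ with $\bfR^{k_A}$. Worker $i$ returns the four products $\hat\bfA_{\langle i,j\rangle}^T\hat\bfB_{\langle i,j'\rangle}$, $j,j'\in[2]$.

\begin{theorem}
This scheme has threshold $k_Ak_B$, and its recovery matrices have condition number at most $q^{q-k_Ak_B-1/2}$.
\end{theorem}

\begin{proof}
The unknown $\bfA_{\langle\alpha,l\rangle}^T\bfB_{\langle\beta,l'\rangle}$ occurs in $\hat\bfA_{\langle i,j\rangle}^T\hat\bfB_{\langle i,j'\rangle}$ with coefficient $\bfR^{i\alpha}(l,j)\,\bfR^{ik_A\beta}(l',j')$. So the recovery matrix has the block $\bfR^{i\alpha}\otimes\bfR^{ik_A\beta}$ in block-row $(\alpha,\beta)$ and block-column $i$. Conjugate every block by $\bfQ\otimes\bfQ$ and group the coordinates by eigenvector. The result is the direct sum, over $\epsilon,\delta\in\{1,-1\}$, of the matrices
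\[
\bigl(\omega^{i(\epsilon\alpha+\delta k_A\beta)}\bigr)_{(\alpha,\beta)\in[k_A]\times[k_B],\ i\in\calI}.
\]
The term $\epsilon\alpha$ covers $k_A$ consecutive integers, and each step in $\beta$ shifts this range by $\delta k_A$. Hence $\epsilon\alpha+\delta k_A\beta$ runs once through $k_Ak_B$ consecutive integers. Up to the order of its rows, each summand is a Fourier block, and Corollary \ref{cor:blocks} applies.
\end{proof}

\begin{remark}
The threshold $k_Ak_B$ is the optimal one for this splitting and storage \cite{YMA}. Since $q$ need not be odd, the rotation schemes can always take $q=n$. The bound is then $n^{s-1/2}$.
\end{remark}

\section{Generalized Distributed Matrix Multiplication}
\label{sec:gen}
The last scheme of \cite{RT} also splits rows. Partition $\bfA$ into blocks $\bfA_{u,\alpha}$ and $\bfB$ into blocks $\bfB_{v,\beta}$, where $u,v\in[p]$, $\alpha\in[k_A]$, $\beta\in[k_B]$, and each block has $2\zeta$ rows. Let $\bfU=\bfR\otimes\bfI_\zeta$. Worker $i$ receives
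\[
\hat\bfA_i=\sum_{u,\alpha}\bfU^{-i((\alpha-1)p+u+1)}\bfA_{u,\alpha},\qquad
\hat\bfB_i=\sum_{v,\beta}\bfU^{i(p-1-v+\beta pk_A)}\bfB_{v,\beta},
\]
and returns $\hat\bfA_i^T\hat\bfB_i$.

\begin{theorem}
This scheme has threshold $\tau=2pk_Ak_B-1$, and its recovery matrices have condition number at most $q^{q-\tau-1/2}$.
\end{theorem}

\begin{proof}
Let $N=pk_Ak_B$. Since $\bfU^T=\bfU^{-1}$,
\[
\hat\bfA_i^T\hat\bfB_i=\sum_{u,v,\alpha,\beta}\bfA_{u,\alpha}^T\bfU^{ie}\bfB_{v,\beta},
\qquad\text{where } e=u-v+p(\alpha+k_A\beta)\text{ and } -p<e<N.
\]
For every integer $k$ we have $\bfU^k=\omega^k\Pi+\omega^{-k}\overline\Pi$, where $\Pi=\frac12\left[\begin{smallmatrix}1&\mathrm{i}\\-\mathrm{i}&1\end{smallmatrix}\right]\otimes\bfI_\zeta$ and the bar denotes entrywise conjugation. Let $\bfD_e$ be the sum of $\bfA_{u,\alpha}^T\Pi\,\bfB_{v,\beta}$ over the tuples with exponent $e$, or zero if there are none. Then
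\[
\hat\bfA_i^T\hat\bfB_i=\sum_{|e|<N}\bfC_e\,\omega^{ie},\qquad \bfC_e=\bfD_e+\overline{\bfD_{-e}}.
\]
The recovery matrix for the $\bfC_e$ is the Fourier block $(\omega^{ie})_{|e|<N,\,i\in\calI}$ of size $2N-1$, so Corollary \ref{cor:blocks} applies.

It remains to read off the product. Let $e=p(\alpha+k_A\beta)$. As $|u-v|<p$, the tuples with exponent $e$ are exactly $(u,u,\alpha,\beta)$, $u\in[p]$. Since $\Pi+\overline\Pi=\bfI$, it follows that $\bfD_e+\overline{\bfD_e}=\sum_u\bfA_{u,\alpha}^T\bfB_{u,\beta}$, which is block $(\alpha,\beta)$ of $\bfA^T\bfB$. If $e=0$, this is $\bfC_0$. Otherwise $e\ge p$, so $\bfD_{-e}=0$ and it is $\bfC_e+\bfC_{-e}$.
\end{proof}

\section{Comparisons and Tightness}
\label{sec:comp}
For $(q,\tau)=(31,29)$, $(31,28)$ and $(17,15)$, the worst-case condition numbers computed in \cite{RT} are $55$, $404$ and $22$. The bound $q^{q-\tau-1/2}$ is about $173$, $5351$ and $70$, whereas $q^{q-\tau+5.5}$ exceeds $10^9$ in each case. The next result shows that no smaller exponent is possible. It is not needed for any of the theorems above.

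\begin{theorem}
\label{thm:tight}
Let $1\le m<q$ and $d=q-m$. Over all $S\subset\Omega$ with $|S|=m$,
\[
\sqrt{m}\,\frac{(q/2\pi)^{d-1}}{(d-1)!}\ \le\ \max_S\kappa(\bfV)\ \le\ \sqrt{1+dm}\;\frac{q^{d-1}}{(d-1)!}.
\]
For fixed $d$, the worst case is therefore $\Theta(q^{d-1/2})$.
\end{theorem}

In each scheme, one of the Fourier blocks has $\lambda=\omega$. So when $q=n$ and $s\ge1$ is fixed, the worst-case condition number of each scheme is $\Theta(n^{s-1/2})$.

\begin{remark}
The proof in \cite{RT} ends with the expression $q^{d+5.5}/(2^{d-1}d!)$, whose denominator is treated there as a constant and is not part of the theorem. The upper bound in Theorem \ref{thm:tight} is at most this expression whenever $2^{d-1}\le q^{4.5}$. The expression cannot be a valid bound for all $d$. At $m=\lceil q/2\rceil$ it equals $e^{q/2+O(\log q)}$, while consecutive parameters give $\kappa(\bfV)=e^{2Gq/\pi+O(\log q)}$ \cite[Corollary 1.3]{SU}. Here $G$ is Catalan's constant and $2G/\pi>0.58$.
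\end{remark}

\section{Conclusions and Future Work}
\label{sec:concl}
The stability of the rotation and circulant embeddings follows from Parseval's identity and one parity check for each missing evaluation point. The argument also gives the exact order of the worst-case condition number for a fixed number of stragglers. A natural next question is whether the same approach gives the optimal exponent for the Chebyshev-based schemes of \cite{FC}.

\appendix[Proof of Theorem \ref{thm:tight}]
We keep the notation of the proof of Theorem \ref{thm:main}.

{\it Upper bound.} The $j$-th nearest point of $T\setminus\{y\}$ to $y$ is $k$ steps away around the circle, for some $k$ with $j/2\le k\le q/2$. Its distance from $y$ is $2\sin(\pi k/q)\ge4k/q\ge2j/q$. Hence $|h|\le q^{d-1}/(d-1)!$ on $\Omega$. Using this in place of $(q/2)^{d-1}$ in the first inequality of (\ref{eq:final}), together with $\|\bfV\|^2\le q$, gives
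\[
\kappa(\bfV)^2\le1+dm\left(\frac{q^{d-1}}{(d-1)!}\right)^2\le(1+dm)\left(\frac{q^{d-1}}{(d-1)!}\right)^2.
\]

{\it Lower bound.} Take $T=\{1,\omega,\dots,\omega^{d-1}\}$ and $y=1$. Since $\bfV$ is invertible, we can choose $\bfa$ so that $f(z)=\overline{zh(z)}$ for all $z\in S$. Put $L=\sum_{z\in S}|h(z)|^2>0$. Then $\|\bfa\bfV\|^2=L$, and $|f(1)|=L$ by (\ref{eq:check}). Now (\ref{eq:parseval}) gives $q\|\bfa\|^2\ge L+L^2$, so
\[
\|\bfV^{-1}\|^2\ge\frac{1+L}{q}=\frac1q\sum_{z\in\Omega}|h(z)|^2.
\]
By Parseval's identity, the right side is the sum of the squared moduli of the coefficients of $h$. Keeping only the leading coefficient and using $|1-\omega^j|\le2\pi j/q$, we obtain
\[
\|\bfV^{-1}\|\ge\prod_{j=1}^{d-1}\frac{1}{|1-\omega^j|}\ge\frac{(q/2\pi)^{d-1}}{(d-1)!}.
\]
Finally, $\|\bfV\|\ge\sqrt m$ because $\bfV$ has a row of ones. \hfill$\square$

\end{document}
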